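# The pressure of hot gauge–Higgs theories and of the Standard Model up to g⁶ ln(1/g)

Claude

*Autonomous unpublished manuscript*

**Abstract.** The high-temperature pressure of the Standard Model is known up to order $g^5$. We determine the next terms, of orders $g^6\ln^2(1/g)$ and $g^6\ln(1/g)$, for the symmetric phase of a general gauge theory with scalars, massless fermions and Yukawa interactions. The new ingredient is the 4-loop divergence in the vacuum energy of a three-dimensional gauge theory with scalars in an arbitrary representation, which we obtain in closed form. The known QCD logarithm is a special case. The double logarithm is absent in QCD but present in the Standard Model, for which we give all coefficients.

## I. Introduction

The pressure of a weakly coupled plasma receives contributions from the scales $2\pi T$, $gT$ and $g^2T$. The last is non-perturbative and enters at order $g^6$ [1]. The logarithms at this order can nevertheless be computed. For QCD this was done by Kajantie, Laine, Rummukainen and Schröder [2,3]. Their result was extended to finite density [4], and the constant accompanying the logarithm has recently been found for pure SU(3) gauge theory [5].

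Less is known when the plasma contains a Higgs field, as it did in the Early Universe. Gynther and Vepsäläinen computed the Standard Model pressure up to order $g^5$ [6], and Ref. [7] works to the same order across the crossover. The thermal masses have since reached three loops [8], but to our knowledge the pressure has not gone further. The obstacle is that Ref. [3] treats a single adjoint scalar. It therefore gives only the sum of six gauge structures, which have different weights in other theories.

Here we determine the six coefficients separately. This extends the result of Ref. [2] to any gauge group and matter content, and adds two terms to the Standard Model pressure. We do not compute the non-logarithmic $g^6$ term, and for QCD alone we recover the known answer.

Logarithms are extracted with the three-dimensional (3d) renormalisation group, following Braaten and Nieto [9]. We use the graph organisation of Ref. [10] and infrared rearrangement [11]. Since massless 1-loop triangles in 3d are rational in the lengths of the momenta (see e.g. [12]), every graph reduces to an elementary two-dimensional integral.

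## II. The basic setting

Consider a renormalisable 4d gauge theory with massless fermions, no cubic scalar couplings, and vanishing chemical potentials. Quartic couplings and the squares of gauge and Yukawa couplings are counted as $g^2$, with fixed ratios. Scalar masses squared are at most of order $g^2T^2$.

Dimensional reduction [9,13,14] gives, in $d=3-2\epsilon$ dimensions,

$$
\frac pT=e+\frac1V\ln\int\mathcal DA_k\,\mathcal D\phi\;\exp\Big(-\int d^dx\,\mathcal L_E\Big),
$$
$$
\mathcal L_E=\tfrac14F^I_{kl}F^I_{kl}+\tfrac12(D_k\phi)^2+\tfrac12\phi M^2\phi+\tfrac1{4!}\lambda_{ijkl}\phi_i\phi_j\phi_k\phi_l. \tag{2.1}
$$

The real field $\phi$ collects the original scalars and the components $A_0^I$. The generators in $D_k=\partial_k-iA_k^IT^I$ include the 3d gauge couplings. We define

$$
C=T^IT^I,\quad f^{IKL}f^{JKL}=A_I\delta^{IJ},\quad {\rm Tr}\,T^IT^J=S_I\delta^{IJ},\quad Z^{IJ}=\{T^I,T^J\}.
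$$

A single adjoint scalar has $C=A_I=S_I$.

We assume that all eigenvalues of $M^2$ are positive and of order $g^2T^2$. The system is then in the symmetric phase, away from any transition.

Two symmetries exclude operators of odd 4d dimension: the inversion of all four coordinates, and a sign change of the 4d scalars combined with a chiral rotation. The first operators omitted from Eq. (2.1) thus have dimension six. They contribute at order $g^7$, by the counting of Ref. [2].

## III. Contributions from the scale g²T

Integrating out the scalars leaves free photons and one Yang–Mills theory for each simple factor of the gauge group. By Ref. [2], its minimally subtracted pressure is

$$
\frac{p_G}T=\sum_I\frac{A_I^3}{(4\pi)^4}\Big[8\alpha_G\ln\frac{\bar\mu}{2A_I}+\mathcal O(1)\Big],\qquad \alpha_G=\frac{43}{96}-\frac{157\pi^2}{6144}. \tag{3.1}
$$

## IV. Contributions from the scale gT

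The first two loop orders are [6,9]

$$
\frac{p_M}T=\frac{{\rm Tr}\,M^3}{12\pi}-\frac1{(4\pi)^2}\Big\{{\rm Tr}\Big[CM^2\Big(\ln\frac{\bar\mu}{2M}+\frac34\Big)\Big]+\frac18\lambda_{ijkl}M_{ij}M_{kl}\Big\}+\dots \tag{4.1}
$$

The theory is super-renormalisable, and its only counterterms are

$$
\delta M^2=\frac u{4\epsilon(4\pi)^2},\qquad
\delta e=\frac{{\rm Tr}\,CM^2}{4\epsilon(4\pi)^2}+\frac1{(4\pi)^4}\Big[\frac{{\rm Tr}\,Cu}{32\epsilon^2}-\frac P{8\epsilon}\Big]. \tag{4.2}
$$

The 2-loop matrix $u$ is known [14,15] and is recovered below. Our task is to find $P$. It is mass independent, so we may set $M=0$ and use any infrared cutoff.

We first take one simple or Abelian factor, one irreducible representation, and $\lambda=0$. We keep graphs with at least one scalar loop and remove their common factor ${\rm Tr}\,C=\sum_IS_I$. What remains is a quadratic form in $C,A,S$. Its $A^2$ coefficient will follow from Ref. [3], so graphs contributing only to that term are left to Appendix B.

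### A. Graphs and integrals

We use Feynman gauge. The scalar vertices are $T^I(p+p')_\mu$ and $-Z^{IJ}\delta_{\mu\nu}$. The three-gluon vertex is $if^{IJK}V$, with $V=\delta_{12}(p_1-p_2)_3+\text{cyclic}$. Three gluon chords on a scalar loop with 0, 1, 2 or 3 crossings give, respectively,

$$
C^2,\qquad C(C-\tfrac A2),\qquad (C-\tfrac A2)^2,\qquad (C-\tfrac A2)(C-A).
$$

Let $B(p)$ be the massless bubble, equal to $1/(8p)$ in $d=3$. A 1-loop self-energy multiplies a propagator by

$$
\sigma_\phi=2CB(p),\qquad \sigma_A=\frac{(3d-2)A-S}{2(d-1)}B(p)P^T,
$$

where $P^T$ is the transverse projector. In $d=3$ the last coefficient is $\kappa\equiv(7A-S)/4$.

Denote generic cubic and quartic vertices by $V_0$ and $U$. The 1-loop cubic vertex is $V_1=\Delta+B_1+B_2+B_3$. Here $\Delta$ is the triangle, and $B_i$ is the bubble with leg $i$ at its cubic vertex. The 4-loop skeleton and ring graphs of Ref. [10] combine into

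$$
\begin{aligned}
&\tfrac1{12}V_1\!\cdot\!V_1+\tfrac14V_0\!\cdot\!\sigma_1(V_1+B_2+B_3)+\tfrac14V_0\!\cdot\!\sigma_1\sigma_2V_0+\tfrac16{\rm Tr}\,\sigma^3\\
&\quad+\tfrac1{12}U\!\cdot\!\sigma_1U+\tfrac18U\sigma\sigma+\tfrac1{48}U^3+\tfrac18\mathcal T+\tfrac18\mathcal W+\tfrac1{72}\mathcal K,
\end{aligned} \tag{4.3}
$$

summed over field assignments, with $\sigma_i$ acting on line $i$. The last four graphs are:

- $U^3$: three quartic vertices, each pair joined by two lines.
- $\mathcal T$: a tetrahedron with vertices $U,U',1,2$ and a doubled edge $UU'$.
- $\mathcal W$: a wheel with hub $H$ and rim $1234$.
- $\mathcal K$: the non-planar graph $K_{3,3}$.

Apart from their part in $\sigma_A$, ghosts affect only the $A^2$ term.

Except for $\mathcal K$ and the factorised graph $U\sigma\sigma$, each term is a product of two 1-loop functions, integrated over two momenta $p,p'$. Put $a=|p|$, $b=|p'|$, $c=|p-p'|$, and extract an overall scale $\rho$ so that $a+b+c=2$. The measure $abc\,da\,db\,dc/(8\pi^4)$ gives, for $f$ of degree $-6$,

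$$
\int_{p,p'}\frac f{64}=\frac{\langle abc\,f\rangle}{(4\pi)^4}\int\frac{d\rho}\rho,\qquad
\langle F\rangle\equiv\int_0^1\!da\int_{1-a}^1\!db\,F. \tag{4.4}
$$

The $\rho$ integral becomes $1/(8\epsilon)$, so $\langle abc\,f\rangle$ contributes directly to $P$. If a corner of the region is singular, we cut off the small side and take the finite part. Section IV E supplies the resulting correction. We abbreviate

$$
m=ab,\qquad t=2-c,\qquad z=1-c,\qquad \zeta=\pi^2/6.
$$

The integrals $\langle\cdots\rangle$ are evaluated in Appendix A.

For the triangle, let $D_0=\ell^2$, $D_1=(\ell-p)^2$, $D_2=(\ell-p')^2$, and write

$$
\int_\ell\frac f{D_0D_1D_2}=\frac{[\![f]\!]}{8abc}.
$$

The star–triangle relation gives $[\![1]\!]=1$. For $f$ linear in $\ell$, cancelling a denominator gives

$$
[\![D_0f]\!]=ab\,f(\tfrac{p+p'}2),\qquad [\![D_1f]\!]=ac\,f(\tfrac{p'}2),\qquad [\![D_2f]\!]=bc\,f(\tfrac p2).
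$$

Tensor reduction then yields

$$
[\![\ell]\!]=\frac{bp+ap'}2,\qquad
[\![\ell\ell]\!]=\frac{mc}4\mathbb 1+\frac{b(2+b)pp+a(2+a)p'p'+m(pp'+p'p)}8. \tag{4.5}
$$

### B. Vertex corrections and insertions

The scalar–gluon vertex has $V_0=p+p'$. Its two triangles have the numerators

$$
\begin{aligned}
\Delta_1:\;&(a^2+b^2-2c^2+D_1+D_2-D_0)(V_0-2\ell),\\
\Delta_2:\;&(p+\ell)\!\cdot\!(p'+\ell)\,(V_0-2\ell)+(p'+\ell)(a^2+c^2-2b^2+D_0-D_1+D_2)\\
&+(p+\ell)(b^2+c^2-2a^2+D_0+D_1-D_2).
\end{aligned}
$$

Write $V_1=T^IN/(8abc)$, with $N=2nV_0+r(bp+ap')$. Then $n$ and $r$ are sums of the following entries, weighted by their group factors.

| Graph | Group factor | $n$ | $r$ |
|---|---|---|---|
| $\Delta_1$ | $C-A/2$ | $z(2+c)-m$ | $2m-4+3c+c^2$ |
| $\Delta_2$ | $A/2$ | $[m-z(4-c)]/2$ | $3m+3c/2$ |
| $B_1+B_2$ | $C-A/4$ | $0$ | $-3c$ |

The bubble $B_3$ vanishes, and $V_0$ corresponds to $(n,r)=(\frac12,0)$. Scalar products are

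$$
N\!\cdot\!N'=4\big[zt(nr'+rn')+zm\,rr'+(t^2+4z-4m)nn'\big].
$$

For this vertex, the first term of Eq. (4.3) is

$$
\Big\langle\frac{N^2}{4m^3c^3}\Big\rangle=C^2\big(\tfrac{33}2-\tfrac{27\zeta}4\big)+CA\big(6\zeta-\tfrac{31}2\big)+A^2\big(\tfrac{149}{32}-\tfrac{15\zeta}8\big). \tag{4.6}
$$

The second term, with the insertion on a scalar or on the gluon, gives

$$
C\Big\langle\frac{t\,V_0\!\cdot\!N}{2m^3c^2}-\frac{3(C-A/4)V_0^2}{2m^2c}\Big\rangle=-C^2\big(7+\tfrac{9\zeta}2\big)+CA\big(\tfrac{37}8+\tfrac{3\zeta}4\big), \tag{4.7}
$$
$$
2\kappa\Big\langle\frac{z(m-z)[tr+4n-3(C-A/4)tc]}{m^2c^5}\Big\rangle=\kappa C\big(\tfrac{3\zeta}2-\tfrac{38}9\big)+\kappa A\big(\tfrac{145}{72}-\tfrac{9\zeta}{16}\big). \tag{4.8}
$$

The third term is

$$
\Big\langle\frac{C^2V_0^2}{m^2c}+\frac{8C\kappa\,zt(m-z)}{m^2c^4}\Big\rangle=4C^2+\tfrac89C\kappa. \tag{4.9}
$$

Next consider the three-gluon vertex. Let $\Pi=abc$, $q=ab+bc+ca$, and let $\varrho$ be the area of the momentum triangle, so that $\varrho^2=q-1-\Pi$. The scalar loop contributes $if^{IJK}SX/32$. With $\hat n$ normal to the triangle and $\tau_i$ the inward normals of its sides, tensor reduction gives

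$$
X(\hat n,\hat n,\tau_3)=\frac{\varrho(2+c)}c,\qquad X(\tau_1,\tau_2,\tau_3)=\frac{\varrho(\Pi+2\varrho^2-2)}\Pi.
$$

Cyclic symmetry and the Ward identity $p_3\!\cdot\!X=bP_2^T-aP_1^T$ fix the other components. The required contractions are

$$
\begin{aligned}
X\!\cdot\!X&=2\sum_{\rm cyc}\frac{(a-b)^2}{c^2}+\frac{4\varrho^2(2q^2+\Pi^2-2\Pi)}{\Pi^2},\\
V\!\cdot\!P_3^TX&=\frac{8(2-q)(q-1)}\Pi-\frac t{c^2}\Big(2t^2+4z-8m-\frac{4z^2}m\Big),\\
V\!\cdot\!P_1^TP_2^TV&=12(2-q)+\frac{4\varrho^2c^2}{m^2}-\Big[\frac{2(b^2-c^2)^2+8\varrho^2}{a^2}+(a\leftrightarrow b)\Big].
\end{aligned}
$$

Integrated with the weights $1/\Pi$, $1/(c\Pi)$ and $1/(m\Pi)$, they give $52-24\zeta$, $3\zeta+\frac{34}9$ and $\frac{32}3$. The first three terms of Eq. (4.3) therefore also contain

$$
\tfrac1{192}AS(52-24\zeta)+\tfrac1{16}A\kappa\big(3\zeta+\tfrac{34}9\big)+\tfrac16A(S-14A). \tag{4.10}
$$

The terms ${\rm Tr}\,\sigma^3$, $U\!\cdot\!\sigma_1U$ and $U^3$ need only $\langle1/\Pi\rangle=3\zeta/2$ and $\langle1/(a^2b)\rangle=1$. In this order, they give

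$$
\zeta\Big[2C^2-\frac{147A^2-21AS+S^2}{128}\Big]+\frac{(4C-A)(3C+\kappa)}2-\frac{3\zeta}4\Big(8C^2-6CA+\frac54A^2\Big). \tag{4.11}
$$

### C. The tetrahedron and the wheel

The graph $\mathcal T$ is a triangle times a bubble, and $\mathcal W$ is a product of two triangles sharing the hub. After symmetrisation in $a\leftrightarrow b$, the numerators that occur are

$$
\begin{aligned}
F_1&=[\![(2p-\ell)\!\cdot\!(2p'-\ell)]\!]=2z(2+c)-3m,\\
F_2&=[\![(p+\ell)\!\cdot\!(p'+\ell)]\!]=z(4-c),\\
F_3&=[\![(2\ell-p)\!\cdot\!(2\ell-p')]\!]=3m-2z^2,\\
F_4&=[\![(2\ell-p)\!\cdot\!(\ell+p')]\!]=3m-\tfrac12z(2+c),\\
F_5&=[\![(2\ell-p)_\mu(\ell+p')_\nu]\!]\,[\![(2p'-\ell)_\mu(\ell+p)_\nu+(p-2\ell)_\mu(2p'-\ell)_\nu]\!]-F_1F_4\\
&=z^2\big(8-7c+\tfrac72c^2\big)-mz\big(24-19c+\tfrac{19}4c^2\big)+m^2\big(16-14c+\tfrac14c^2\big),\\
F_6&=[\![(2\ell-p)_\mu(2\ell-p')_\nu]\!]^2=m^2(5-4c+2c^2)-4mz^2.
\end{aligned}
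$$

We label each graph by the route of its scalar loop. Its contribution is the product of the two entries in its row.

| Graph | Symmetry, Lorentz and group factor | Integral |
|---|---|---|
| $\mathcal T(U1U'2)$ | $\frac38(C-\frac A2)(4C-3A)$ | $\langle F_1/(m^2c)\rangle=4-\frac{3\zeta}2$ |
| $\mathcal T(UU'1)$ | $\frac12A(4C-\frac{3A}2)$ | $\langle F_1/(m^2c)\rangle=4-\frac{3\zeta}2$ |
| $\mathcal T(UU'12)$ | $\frac12(2C-A)^2$ | $\langle F_4/(m^2c)\rangle=\frac{15\zeta}4-1$ |
| $\mathcal W(H1234)$ | $-\frac12(C-\frac A2)(2C-\frac{3A}2)$ | $\langle F_1F_2/(m^3c)\rangle=7$ |
| $\mathcal W(H123)$ | $\frac12A(C-\frac A2)$ | $\langle F_5/(m^3c)\rangle=\frac{13\zeta}2-12$ |

The other routes are proportional to $A^2$.

### D. The non-planar graph

In $\mathcal K$, a scalar square has a vanishing group factor. A scalar hexagon has the factor $\frac1{12}(C-\frac A2)(C-A)$, so this graph does not occur in QCD.

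Write the nine line momenta as $\xi_\alpha+\eta_k$, with $\alpha,k=1,2,3$ and $\sum\xi_\alpha=\sum\eta_k=0$. The row $\alpha=3$ holds the gluons. Let $R_\alpha$ and $R'_k$ be the row and column sums of $D_{\alpha k}=(\xi_\alpha+\eta_k)^2$, and put $w=\sum\xi_\alpha^2-\sum\eta_k^2$. The numerator is

$$
\prod_{i<j}\big[(\xi_1-\xi_2)^2-(\eta_i-\eta_j)^2\big]=\prod_k(w+R'_k-R_3).
$$

The measure and denominator are invariant under permutations of rows, permutations of columns, and $\xi\leftrightarrow\eta$. We average the numerator over these operations. The row average removes the $w^2$ term. The exchange reverses $w$ and removes the $w^3$ and $w^0$ terms. There remains

$$
\tfrac34w\Big(\sum R_\alpha^2-\sum R_k'^2\Big).
$$

The squares $D_{\alpha k}^2$ cancel. The 18 remaining products have equal integrals, so the numerator can be replaced by $27\,wD_{31}D_{32}$.

This cancels two lines and leaves the topology $\mathcal T$. In its variables,

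$$
w=\tfrac12c^2+\ell\!\cdot\!V_0-\tfrac12V_0^2,
$$

up to a term that is odd in the bubble momentum and integrates to zero. There is no 2-loop subdivergence, because $w$ vanishes when all three lines at a cubic vertex are soft. Since $[\![w]\!]=2m-z(2+c)$, the contribution is

$$
\tfrac94\big(C-\tfrac A2\big)(C-A)\Big\langle\frac{2m-z(2+c)}{m^2c}\Big\rangle=\tfrac94\big(C-\tfrac A2\big)(C-A)\big(\tfrac{3\zeta}2-2\big). \tag{4.12}
$$

### E. Subdivergences

The only subgraphs with poles are the 2-loop self-energies obtained by cutting a line that carries $\sigma$. Let that line have momentum $p$. When the other momentum $k$ is much larger, the $d$-dimensional integrand factorises as

$$
\big[\bar u\,B(k)/k^2\big]\,\big[\bar v\,B(p)/p^2\big].
$$

Write $\int_{k>1}B(k)/k^2=\omega/(4\epsilon(4\pi)^2)$, where $\omega=1+\mathcal O(\epsilon)$, and impose the cutoff $p>1$. In units of $(4\pi)^{-4}$, the corner and its counterterm add to the finite-part integral the amount

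$$
\frac{\omega^2\bar u\bar v}{32\epsilon^2}-\frac{\omega\bar v\,\bar u|_{\epsilon=0}}{16\epsilon^2}
=-\frac{\bar u\bar v}{32\epsilon^2}+\frac1{8\epsilon}\,\frac{\bar u'\bar v-\bar u\bar v'}4+\mathcal O(1). \tag{4.13}
$$

Primes denote $\partial_\epsilon$, and the coefficients on the right are taken at $\epsilon=0$. The factorised graph $U\sigma\sigma$ contributes only through this formula.

For scalar and gluon lines, $\bar v_\phi=C$ and $\bar v_A=[(3d-2)A-S]/4$. To obtain $\bar u$, we set the external momentum to zero in the numerators above and use $\int_\ell\ell^{-4}(\ell-k)^{-2}=(3-d)B(k)/k^2$. This gives

$$
\begin{aligned}
\frac{\bar u_\phi}C&=\Big[C-\frac A2+\frac{(d-1)A}4\Big]-3\Big(2C-\frac A2\Big)+2C+\frac{d(4C-A)}2-\frac{(3d-2)A-S}2,\\
\frac{\bar u_A}S&=\frac{[4(5-d)(C-\frac A2)+(d-1)A]-12(2C-\frac A2)+16C}{2d}+\frac{4C-A}2-2C+\frac{(2d-7)A}{2d}\\
&=\frac{2(3-d)(C-A)}d.
\end{aligned}
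$$

In each expression the terms come, in order, from the triangles, the bubbles, the scalar insertions, the sunset and the tadpole. The last term of $\bar u_A$ collects the scalar-loop corrections to the gluon loop and gluon tadpole. As gauge invariance requires, $\bar u_A$ vanishes at $d=3$. Its pure gauge part also vanishes there, and can affect only the $A^2$ term.

The double pole in Eq. (4.13) reproduces that in Eq. (4.2). The single pole adds

$$
-C^2+\tfrac78CA+\tfrac13\kappa(C-A). \tag{4.14}
$$

### F. Scalar self-couplings and the sum

Three invariants involve $\lambda$:

$$
\Lambda_1=\lambda_{ijkl}Z^{IJ}_{ij}Z^{IJ}_{kl},\qquad
\Lambda_2=\lambda_{iklm}\lambda_{jklm}C_{ij},\qquad
\Lambda_3=\lambda_{ijkl}\lambda_{klmn}\lambda_{mnij}.
$$

The first arises from $U^3$, $\mathcal T$ and $\mathcal W$, the second from $U\!\cdot\!\sigma_1U$ and $\mathcal T$, and the third from $U^3$. Gauge invariance of $\lambda$ reduces a gluon exchange between two of its legs to $\Lambda_2/3$. The coefficients are

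$$
\begin{aligned}
\Lambda_1:&\quad-\tfrac{9\zeta}{32}+\tfrac18\Big\langle\frac{F_3}{m^2c}\Big\rangle-\tfrac1{16}\Big\langle\frac{F_6}{m^3c}\Big\rangle=-\tfrac{9\zeta}{32}+\tfrac{3\zeta+1}8-\tfrac{9\zeta-4}{32}=\tfrac14-\tfrac{3\zeta}{16},\\
\Lambda_2:&\quad\tfrac16+\tfrac1{24}\Big\langle\frac{F_1}{m^2c}\Big\rangle=\tfrac13-\tfrac\zeta{16},\\
\Lambda_3:&\quad-\tfrac\zeta{32}.
\end{aligned}
$$

For an adjoint scalar these reproduce the single poles in Eqs. (6.9)–(6.11) of Ref. [3]. The $\lambda$ terms in $\bar u_\phi$ are independent of $d$, and the full mass counterterm has

$$
u_{ij}=\tfrac16\lambda_{iklm}\lambda_{jklm}-\lambda_{ijkl}C_{kl}+\Big[3C^2-\tfrac12\sum_I(7A_I-S_I)T^IT^I\Big]_{ij}. \tag{4.15}
$$

For the gauge part, Eqs. (4.6)–(4.12), Eq. (4.14) and the table in Sec. IV C add up to

$$
\big(11-\tfrac{53\zeta}8\big)C^2+\big(\tfrac12+\tfrac{7\zeta}4\big)CA+\big(\tfrac{3\zeta}2-1\big)C\kappa+\big(\tfrac{17}{12}-\tfrac{3\zeta}8\big)A\kappa+\big(\tfrac7{16}+\tfrac{5\zeta}{128}\big)AS-\tfrac\zeta{128}S^2,
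$$

up to a multiple of $A^2$. According to Ref. [3], the total at $C=A=S=1$ is $8\alpha_M=\frac{43}4-\frac{491\pi^2}{768}$. This fixes the remaining coefficient, and Appendix B confirms it directly.

For a product group, every factor $A$ or $S$ belongs to a definite gluon line. Restoring the traces and adding the pure gauge graphs, we obtain

$$
\boxed{\begin{aligned}
P={}&\Big(11-\frac{53\pi^2}{48}\Big){\rm Tr}\,C^3+\sum_I{\rm Tr}(CT^IT^I)\Big[\Big(\frac{35\pi^2}{48}-\frac54\Big)A_I+\Big(\frac14-\frac{\pi^2}{16}\Big)S_I\Big]\\
&+\sum_I\Big[8\alpha_GA_I^3+\Big(\frac23-\frac{57\pi^2}{256}\Big)A_I^2S_I+\Big(\frac1{12}+\frac{17\pi^2}{768}\Big)A_IS_I^2-\frac{\pi^2}{768}S_I^3\Big]\\
&+\Big(\frac14-\frac{\pi^2}{32}\Big)\Lambda_1+\Big(\frac13-\frac{\pi^2}{96}\Big)\Lambda_2-\frac{\pi^2}{192}\Lambda_3.
\end{aligned}} \tag{4.16}
$$

## V. Contributions from the scale 2πT

We set both the 4d renormalisation scale and the matching scale to $\mu_h=4\pi e^{-\gamma}T$. At this scale $e$, $M^2$ and the 3d couplings are series in $g^2$ without logarithms of $g$.

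The 3d couplings do not run. Scale independence of the bare parameters, together with Eq. (4.2), gives

$$
\frac{dM^2}{d\ln\bar\mu}=\frac u{(4\pi)^2},\qquad
\frac{de}{d\ln\bar\mu}=\frac{{\rm Tr}\,CM^2}{(4\pi)^2}-\frac P{(4\pi)^4}. \tag{5.1}
$$

Only one combination is needed beyond leading order:

$$
{\rm Tr}\,CM^2(\mu_h)=K_0+\frac{K_1}{(4\pi)^2}+\dots,\qquad K_0\sim g^4T^3,\quad K_1\sim g^6T^3.
$$

It involves the 1-loop gauge couplings and 2-loop masses, which are known for general models [14,15]. The 4-loop value of $e(\mu_h)$ affects only the non-logarithmic term.

## VI. The complete result

Let $L=\ln(1/g)$ and $\mu_s=g\mu_h$. Equation (5.1) integrates to

$$
\begin{aligned}
M^2(\mu_s)&=M^2(\mu_h)-\frac{uL}{(4\pi)^2},\\
e(\mu_s)&=e(\mu_h)-\frac{L\,{\rm Tr}\,CM^2(\mu_h)}{(4\pi)^2}+\frac{\frac12L^2\,{\rm Tr}\,Cu+LP}{(4\pi)^4}.
\end{aligned}
$$

We evaluate $p=Te+p_M+p_G$ at $\bar\mu=\mu_s$. There $p_M$ has no large explicit logarithm, so it depends on $L$ only through $M^2(\mu_s)$. Its 1-loop term produces logarithms at orders $g^5$ and $g^7$, and its 2-loop term at order $g^6$. Those from higher loops start at $g^7$. Finally, the logarithm in Eq. (3.1) equals $L+\mathcal O(1)$.

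Expanding Eq. (4.1) and collecting the logarithms of order $g^6$, we find

$$
\boxed{\begin{aligned}
\frac{(4\pi)^4}T\,p\,\Big|_{g^6,\ \rm logs}={}&\frac{L^2}2{\rm Tr}\,Cu+L\Big\{P+8\alpha_G\sum_IA_I^3-K_1\\
&+{\rm Tr}\Big[Cu\Big(\ln\frac{\mu_s}{2M}+\frac14\Big)\Big]+\frac14\lambda_{ijkl}M_{ij}\dot M_{kl}\Big\}.
\end{aligned}} \tag{6.1}
$$

Here $\dot M$ solves $M\dot M+\dot MM=u$, and all parameters outside $K_1$ take their leading values. Equations (6.1) and (4.16) are the main result of this paper. Rescaling the reference coupling $g$ changes Eq. (6.1) only by a non-logarithmic term.

In QCD, $u$ vanishes at this order. The braces then reduce to

$$
g^6T^3d_AC_A\big[8C_A^2(\alpha_M+2\alpha_G)-\alpha_{E6}-\alpha_{E4}\alpha_{E7}\big]
$$

in the notation of Ref. [2], in agreement with that paper.

We now specialise to the Standard Model, with gauge couplings $g_1,g_2,g_3$ and potential $-\nu^2\Phi^\dagger\Phi+\lambda(\Phi^\dagger\Phi)^2$. We set $T=1$, $x=g_2^2$ and $y=g_1^2$. The 3d quartic couplings of order $g^2$ are

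$$
\lambda_{ijkl}=2\lambda(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}),\qquad \lambda_{ijIJ}=Z^{IJ}_{ij},
$$

where lower-case indices now refer to the Higgs field and capital ones to $A_0$. The Higgs field has $C=(3x+y)/4$. The SU(2) factor has $(A,S)=(2x,3x)$, and the U(1) factor has $(0,y)$. The electroweak invariants are

$$
\begin{aligned}
{\rm Tr}\,C^3&=\tfrac1{16}(3x+y)^3+24x^3,\\
\textstyle\sum_{\rm SU(2)}{\rm Tr}(CT^IT^I)&=\tfrac14(57x^2+3xy),\qquad {\rm Tr}(CT^IT^I)_{\rm U(1)}=\tfrac14(3xy+y^2),\\
\Lambda_1&=12\lambda(3x^2+2xy+y^2)+24x^3,\\
\Lambda_2&=72\lambda^2(3x+y)+\tfrac14(99x^3+135x^2y+27xy^2+3y^3),\\
\Lambda_3&=2304\lambda^3+36\lambda(3x^2+2xy+y^2)+4(3x^3+9x^2y+9xy^2+y^3).
\end{aligned}
$$

Equation (4.15) vanishes for the $A_0$ fields. For the Higgs field it gives

$$
u_H=-\tfrac{81}{16}x^2+\tfrac{15}8xy+\tfrac7{16}y^2-3\lambda(3x+y)+12\lambda^2,
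$$

which agrees with Eq. (32) of Ref. [6]. The new terms in the pressure are therefore

$$
\boxed{\begin{aligned}
\frac{(4\pi)^4p_{\rm SM}}{T^4}\Big|_{g^6,\ \rm logs}={}&\frac{3x+y}2\,u_HL^2+L\,(Q-K_1)\\
&+L\,u_H\Big[(3x+y)\Big(\ln\frac{\mu_s}{2m_H}+\frac14\Big)+6\lambda+\frac{3xm_2+ym_1}{4m_H}\Big],
\end{aligned}} \tag{6.2}
$$

where $Q=P+8\alpha_G\sum_IA_I^3$ is

$$
\begin{aligned}
Q={}&\Big(3870-\frac{7245\pi^2}{32}\Big)g_3^6+\Big(\frac{3779}8-\frac{449\pi^2}{16}\Big)x^3+\Big(\frac{57}2-\frac{371\pi^2}{256}\Big)x^2y\\
&+\Big(\frac{69}8-\frac{237\pi^2}{256}\Big)xy^2+\Big(1-\frac{11\pi^2}{96}\Big)y^3+\Big(3-\frac{9\pi^2}{16}\Big)\lambda(3x^2+2xy+y^2)\\
&+\Big(24-\frac{3\pi^2}4\Big)\lambda^2(3x+y)-12\pi^2\lambda^3.
\end{aligned} \tag{6.3}
$$

The masses and $K_1$, which carry all the dependence on fermions, are listed in Appendix C.

## VII. The numerical size

Numerically,

$$
\begin{aligned}
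Q\approx{}&1635\,g_3^6+195.4\,x^3+14.20\,x^2y-0.512\,xy^2-0.131\,y^3\\
&-2.552\,\lambda(3x^2+2xy+y^2)+16.60\,\lambda^2(3x+y)-118.4\,\lambda^3.
\end{aligned}
$$

Take for illustration $g_3^2=1.1$, $x=0.41$, $y=0.13$ and $\lambda=0.10$. The electroweak part of $Q$ is then about 14, compared with about 2200 from QCD. The coefficient of $L^2$ is about $-0.7$. At physical couplings the electroweak part of $Q$ is thus a small correction. Since $L$ is not large there, a numerical prediction for the full order $g^6$ would also need its constant term.

## VIII. Conclusions

We have determined all logarithms of order $g^6$ in the pressure of a general gauge–Higgs theory in its symmetric phase. They have four sources:

1. The 4-loop vacuum divergence $P$, given in Eq. (4.16).
2. The magnetic sector, which is the same as in QCD.
3. Corrections to the parameters multiplying the $g^4$ logarithm.
4. The 3d running of the scalar masses, which has no QCD counterpart at this order and produces the double logarithm.

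Applying Eq. (6.1) to extended Higgs sectors or unified models requires only group theory and known 2-loop matching relations. Completing the order $g^6$ would require the finite 4-loop parts of $e$ and $p_M$, and the non-perturbative constant for each simple factor.

## Appendix A: Integrals

Subtracting a Dirichlet integral from the integral over the unit square gives

$$
\langle a^{\alpha-1}b^{\beta-1}\rangle=\frac1{\alpha\beta}-\frac{\Gamma(\alpha)\Gamma(\beta)}{\Gamma(\alpha+\beta+1)}.
$$

At integer exponents the finite part is the constant term of the Laurent expansion. The measure is symmetric in $a,b,c$. Positive powers of $c$ are removed with $c=2-a-b$, and three negative powers are reduced with $2\langle F\rangle=\langle(a+b+c)F\rangle$. These rules determine every integral used above.

In particular, $\langle c^k\rangle=1/(k+2)$ for $k\neq-2$, $\langle c^{-2}\rangle=0$, and:

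| $k$ | $\langle c^k/m\rangle$ | $\langle c^k/m^2\rangle$ | $\langle c^k/m^3\rangle$ |
|---|---|---|---|
| −5 | $3\zeta/32-19/36$ | $45\zeta/64-1/8$ | $315\zeta/128+4/3$ |
| −4 | $3\zeta/16-19/72$ | $15\zeta/16+19/18$ | $315\zeta/128+149/48$ |
| −3 | $3\zeta/8+1/4$ | $9\zeta/8+2$ | $135\zeta/64+27/8$ |
| −2 | $3\zeta/4+1$ | $9\zeta/8+9/4$ | $45\zeta/32+9/4$ |
| −1 | $3\zeta/2$ | $3\zeta/4+3/2$ | $9\zeta/16+1/2$ |
| 0 | $\zeta$ | $1$ | $-3/4$ |
| 1 | $2\zeta-2$ | $0$ | $-3/2$ |
| 2 | $4\zeta-11/2$ | $2\zeta-4$ | $-3/2$ |
| 3 | $8\zeta-110/9$ | $12\zeta-21$ | $-1$ |

For Eq. (4.10) one also uses, with $s=q/\Pi$,

$$
\langle s\rangle=3,\qquad\langle s^2\rangle=6\zeta,\qquad\langle s^3\rangle=15+9\zeta,\qquad\langle s^2/\Pi\rangle=\tfrac{45\zeta}8+\tfrac{39}4.
$$

## Appendix B: A direct check of the A² term

The derivation in Sec. IV does not depend on this appendix, which evaluates the coefficient taken there from Ref. [3].

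Introduce polarisation vectors $\varepsilon_i$ and loop momenta $k_{i+1}=k_i+p_i$. Set

$$
f_i=p_i\varepsilon_i^T-\varepsilon_ip_i^T,\qquad J_i=p_i^2P_i^T\varepsilon_i,\qquad v_i=\varepsilon_i\!\cdot\!(k_i+k_{i+1}).
$$

Splitting the vertices as in the pinch technique [16], the gluon and ghost part of the 1-loop three-gluon vertex becomes $if^{IJK}A(X/4+Y)/8$, with

$$
\begin{aligned}
Y={}&\sum_{\rm cyc}\frac{V+(\frac74+\frac94)\,\varepsilon_2\!\cdot\!f_1\varepsilon_3}a-\frac1{2\Pi}\Big[\!\Big[\,8\,{\rm tr}f_3f_2f_1+\sum_{\rm cyc}\big(4v_1{\rm tr}f_2f_3+J_1\!\cdot\!W_1\big)\Big]\!\Big],\\
W_1={}&\varepsilon_2(\varepsilon_3\!\cdot\!k_3-2v_3)+\varepsilon_3(\varepsilon_2\!\cdot\!k_3-2v_2)+(\varepsilon_2\!\cdot\!\varepsilon_3)k_1-2f_3\varepsilon_2+2f_2\varepsilon_3.
\end{aligned}
$$

The $\frac94$ comes from the bubbles $B_i$. One finds $\langle X\!\cdot\!Y/\Pi\rangle=\frac{99\zeta}4-60$. The contributions to the $A^2$ coefficient are:

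| Source | Value |
|---|---|
| Terms already displayed in Sec. IV | $\frac{161}{96}-\frac{307\zeta}{128}$ |
| Interference of $X$ with $X/4+Y$ | $-\frac{47}{24}+\frac{25\zeta}{32}$ |
| Scalar bubble in gluonic vertex graphs | $\frac{313}{192}+\frac{27\zeta}{64}$ |
| Scalar bubble in gluonic $U\!\cdot\!\sigma_1U$ | $-\frac34$ |
| Scalar bubble in the remaining ghost graphs | $-\frac5{192}+\frac{3\zeta}{64}$ |
| $U^3$ with a four-gluon vertex | $-\frac{9\zeta}{16}$ |
| $\mathcal T(U12)$ | $\frac14+\frac{3\zeta}4$ |
| $\mathcal T(UU')$ | $\frac34+\frac{9\zeta}{16}$ |
| $\mathcal W(1234)$ | $-\frac3{32}-\frac\zeta{16}$ |
| $\mathcal W(H12)$ | $-\frac{13}{16}-\frac{7\zeta}8$ |

The pure gauge part of $\bar u_A$ has a double zero at $d=3$ and does not contribute. The sum is $\frac23-\frac{171\zeta}{128}=\frac23-\frac{57\pi^2}{256}$, as in Eq. (4.16). The present calculation thus reproduces both the rational and the $\pi^2$ part of $\alpha_M$. This tests the contributions that survive at $C=A=S$, which do not include Eq. (4.12).

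## Appendix C: Matching coefficients

We quote the Standard Model relations [6,14,15] for three generations, at the scale $\mu_h$ and with $T=1$. The top Yukawa coupling is $h$, and the others are neglected. Each 3d parameter is its leading value plus $\delta(\cdots)/(4\pi)^2$. The leading masses are

$$
m_1^2=\tfrac{11}6y,\qquad m_2^2=\tfrac{11}6x,\qquad m_3^2=2g_3^2,\qquad m_H^2=-\nu^2+\tfrac1{16}(3x+y+4h^2+8\lambda).
$$

The corrections are

$$
\begin{aligned}
\delta y={}&-\tfrac{80}3y^2\ln2,\qquad \delta x=\big(\tfrac23-16\ln2\big)x^2,\qquad \delta g_3^2=(1-16\ln2)g_3^4,\\
\delta m_2^2={}&x\Big[\big(\tfrac{209}{24}-\tfrac{88}3\ln2\big)x-\tfrac38y-6g_3^2-\tfrac14h^2+\lambda-2\nu^2\Big],\\
\delta m_3^2={}&g_3^2\Big[(10-32\ln2)g_3^2-\tfrac94x-\tfrac{11}{12}y-h^2\Big],\\
\delta m_H^2={}&\tfrac{191}{96}x^2-\tfrac3{16}xy+\tfrac{41}{288}y^2+\tfrac14\lambda(3x+y)-h^2\big(\tfrac3{16}x+\tfrac{11}{48}y+2g_3^2\big)\\
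&+\Big[\tfrac32x^2+\tfrac56y^2+h^2\big(12\nu^2-\tfrac38x+\tfrac{55}{72}y+\tfrac{32}3g_3^2-3\lambda\big)\Big]\ln2\\
&+\tfrac12u_H\Big[1-\gamma+\frac{\zeta_R'(-1)}{\zeta_R(-1)}\Big],
\end{aligned}
$$

where $\zeta_R$ is the Riemann zeta function. In terms of these,

$$
K_1=24\big(g_3^2\,\delta m_3^2+m_3^2\,\delta g_3^2\big)+6\big(x\,\delta m_2^2+m_2^2\,\delta x\big)+(3x+y)\,\delta m_H^2+m_H^2(3\,\delta x+\delta y).
$$
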